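# Distinguishing the flavor of dark matter neutrinos below 300 GeV with arrival times at neutrino telescopes

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the arrival times of muon tracks can identify the flavor of primary neutrinos from dark matter annihilation in the sun for masses of 80–300 GeV, where $\nu_\tau$ regeneration is ineffective. The event rate oscillates with the sun–earth distance at three wave numbers. Partial conversion at the 1–3 resonance inside the sun makes the relative strengths of these oscillations different for $\nu_e$, $\nu_\mu$ and $\nu_\tau$. The resulting test needs no energy reconstruction and no prior knowledge of the mass, the scattering cross section or the other annihilation channels. We obtain the strengths in closed form and derive lower bounds on the expected $\chi^2$. At 100 GeV, with the cross section and exposure previously used for regeneration, $\nu_e$ is separated from the other flavors at $4\sigma$, and $\nu_\mu$ from $\nu_\tau$ at $4|\cos\theta|\,\sigma$. Here $\theta$ is a calculable solar phase, and $|\cos\theta|\geq1/2$ for about two thirds of the masses.

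## I. Introduction

Dark matter (DM) particles captured by the sun can annihilate directly into neutrinos. The flavor of the resulting line would tell us how DM couples to leptons. Muon spectra can separate such a line from gauge boson and tau final states [1–3], but its flavor is harder to determine.

Allahverdi and Richardson [1] proposed using $\nu_\tau$ regeneration for this purpose. Their method separates $\nu_e$ from the other flavors for DM masses $M$ above 300 GeV, and $\nu_\tau$ from $\nu_\mu$ only above 500–600 GeV. It uses an independently measured mass and attributes the low energy excess of muons to regeneration. Flavor ratios at the earth provide another handle [4], but they require cascades, which point poorly.

The closest earlier work is that of Esmaili and Farzan [5,6]. They showed that the oscillations of a line do not average out, and proposed using the resulting seasonal variation to learn about the mass and flavor. Their observable compares two long time intervals, over which the terms driven by $\Delta m^2_{31}$ largely cancel. Its value depends on the phase accumulated between the sun and the earth, and runs through a full cycle when a mass of 100 GeV changes by 2% [6].

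In this paper we keep all three oscillating terms and use only their moduli, which do not depend on that phase. We find that they distinguish even $\nu_\mu$ from $\nu_\tau$. This lowers the mass at which the two can be separated from about 500 GeV to 80 GeV, apart from windows around a discrete set of masses.

Several ingredients are known. The oscillating terms, the thermal line width and the null result for equal flavor fractions are in [5,6]. Fourier analysis of the orbital modulation was developed for MeV solar neutrinos [7]. Propagation in an exponential density profile has been solved exactly [8,9]. The interference that we use is implicit in numerical propagation codes [6,10,11], and related phase effects occur in supernovae [12]. To our knowledge, the flavor test and the bounds on its significance are new. All numbers below come from evaluating the stated formulas, and no simulation is used.

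Section II describes the time dependence of the signal, and Section III treats propagation in the sun. In Section IV we extract the line from an arbitrary continuum. Section V contains the flavor test, and Section VI our conclusions.

## II. Neutrino Telescopes as Interferometers

### A. The Sun as a Source of Coherent Neutrinos

Let $k_j=\Delta m^2_{j1}/2M$ and $k_{ij}=k_i-k_j$. The distance to the sun is $L=L_0+\ell\xi$, with $L_0=1.496\times10^8$ km, $\ell=2.50\times10^6$ km and $-1\le\xi\le1$. The time of each event fixes its $\xi$.

We absorb the acceptance and the factor $L^{-2}$ into the exposure, and normalize the total exposure to one. The number of tracks per unit exposure is then

$$\lambda(L)=B+nP(L). \tag{1}$$

Here $n$ is the number of line events that would be recorded if every unscattered neutrino arrived with muon flavor, and $P\le1$ is the probability that it does. All other events are counted in $B$.

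We treat absorption as flavor blind and give neutrinos and antineutrinos equal weight. The larger neutrino cross section is roughly offset by stronger absorption and softer muons.

If a neutrino leaves the sun with mass components $\psi_je^{-ik_jr}$, its amplitude to be a $\nu_\mu$ at the earth is $\sum_jT_je^{-ik_jL}$, with $T_j=U_{\mu j}\psi_j$. Using bars for antineutrinos, we have

$$P=P_0+{\rm Re}\sum_{i>j}A_{ij}e^{-ik_{ij}L},\qquad A_{ij}=d_{ij}\left(T_iT_j^*+\bar T_i\bar T_j^*\right). \tag{2}$$

The factor $d_{ij}$ accounts for thermal motion. The line-of-sight velocity of an annihilating pair is Gaussian with variance $T_\odot/2M$, where $T_\odot=1.35$ keV. Averaging over the Doppler shift gives

$$d_{ij}=\exp\left(-k_{ij}^2L_0^2T_\odot/4M\right). \tag{3}$$

We use the normal hierarchy with $\Delta m^2_{31}=2.5\times10^{-3}$ eV$^2$, $\Delta m^2_{21}=7.5\times10^{-5}$ eV$^2$, $s_{12}^2=0.307$, $s_{13}^2=0.022$, $\theta_{23}=45^\circ$ and $\delta=\pi$. At 100 GeV this gives $k_{31}\ell=158$, $k_{21}\ell=4.75$, $d_{31}=0.74$ and $d_{21}\simeq1$.

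The rate therefore contains two fast oscillations and one slow one. Since $\ln d_{31}\propto M^{-3}$, the fast pair fades quickly below 80 GeV.

### B. Secondary Neutrinos, Background and Exposure

For a continuous spectrum, each oscillating term has the form $\int dk\,\phi(k)e^{-ikL'}$. The phases acquired in the sun shift $L'$ from $L$ by at most $R_\odot\Delta m^2_{31}/\Delta m^2_{21}=0.16L_0$. Integration by parts bounds this integral by the total variation of $\phi$ divided by $L'$.

For a broad spectrum, even one with kinematic edges, the modulation is thus of relative order $2/(k_{21}L_0)\approx1\%$ at 100 GeV. We neglect it. Neutrinos from $W$, $\tau$ and quark final states, as well as scattered and regenerated neutrinos, then contribute only to $B$. The time dependence of the atmospheric background can be measured off source, and we take it to be constant in the forecast.

We assume that the live time is spread evenly over the year, as for a low latitude telescope observing at night. To leading order in the eccentricity, $\xi$ is then the cosine of a uniformly distributed angle. Averages over the exposure obey

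$$\langle\cos z\xi\rangle=J_0(z),\quad\langle\xi\sin z\xi\rangle=J_1(z),\quad\langle\xi^2\cos z\xi\rangle=J_1'(z). \tag{4}$$

## III. Primary Neutrinos in the Sun: Exact Propagation

We write $U=R_{23}\,{\rm diag}(1,1,e^{i\delta})\,O$, with $O=R_{13}R_{12}$, and label the rows of $O$ by $e,a,b$. The mass components obey

$$i\frac{d\psi_j}{dr}=k_j\psi_j\pm V(r)\,O_{ej}\sum_lO_{el}\psi_l, \tag{5}$$

with the lower sign for antineutrinos. We use the standard fit $V=V_0e^{-r/h}$, with $h=R_\odot/10.54$ and $V_0h=6.3\times10^3$ [13].

At the center $\nu_e$ decouples. The other two eigenvalues $\omega_a<\omega_b$ are the zeros of $\sum_jO_{ej}^2/(\omega-k_j)$:

$$\omega_a\simeq c_{12}^2k_2,\qquad\omega_b\simeq k_3-s_{13}^2(k_3-s_{12}^2k_2).$$

The unit eigenvectors are $v_{j\eta}\propto O_{ej}/(\omega_\eta-k_j)$, for $\eta=a,b$. They equal the rows $O_{\eta j}$ up to a negligible rotation of 0.002 rad. The initial states are therefore

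$$\nu_{\mu,\tau}=\left(x\,\nu_a+e^{-i\delta}\nu_b\right)/\sqrt2,\qquad x=\pm1. \tag{6}$$

We need the amplitudes $S_{j\eta}$, defined by $\psi_j\to S_{j\eta}e^{-ik_jr}$ for an initial $\nu_\eta$. Because their phases matter here, we include a short derivation of the exact solution [8,9].

Set $\kappa_j=k_jh$, $\Omega_\eta=\omega_\eta h$ and $\zeta=\pm iVh$. Equation (5) becomes $(\zeta\partial_\zeta-i\kappa_j)\psi_j=\zeta O_{ej}\sum_lO_{el}\psi_l$. It is solved by

$$\psi_j\propto O_{ej}\int\frac{dt}{2\pi i}\frac{K(t)\,\zeta^t}{t-i\kappa_j},\qquad K(t)=\frac{\Gamma(t-i\Omega_\eta)\prod_l\Gamma(1+i\kappa_l-t)}{\Gamma(1+i\Omega_{\eta'}-t)}, \tag{7}$$

where $\eta'$ is the other member of $\{a,b\}$. The contour runs upward, to the right of $i\Omega_\eta$ and to the left of every $i\kappa_l$. The integrand falls exponentially along it.

To verify the solution, note that

$$\frac{K(t+1)}{K(t)}=\frac{(t-i\Omega_a)(t-i\Omega_b)}{\prod_l(t-i\kappa_l)}=\sum_l\frac{O_{el}^2}{t-i\kappa_l}.$$

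The two sides of the differential equation are thus integrals of $K\zeta^t$ over contours one unit apart. They are equal because $K$ has no pole between these contours.

At the center, $|\zeta_0|=V_0h$ is large and the pole at $t=i\Omega_\eta$ dominates. It gives the state $\nu_\eta$, with corrections of order $\kappa_3/V_0h\sim10^{-3}$. Outside the sun, $\zeta\to0$ and only the pole at $t=i\kappa_j$ survives. The ratio of the two contributions gives

$$S_{j\eta}=v_{j\eta}\,\zeta_0^{\,i(\kappa_j-\Omega_\eta)}\,\frac{\Gamma(1+i\Omega_{\eta'}-i\Omega_\eta)}{\Gamma(1+i\Omega_{\eta'}-i\kappa_j)}\prod_{l\ne j}\frac{\Gamma(1+i\kappa_l-i\kappa_j)}{\Gamma(1+i\kappa_l-i\Omega_\eta)}. \tag{8}$$

Only the sign of $\zeta_0$ changes for antineutrinos, so

$$\bar S_{j\eta}=e^{\pi(\kappa_j-\Omega_\eta)}S_{j\eta}. \tag{9}$$

In particular, the neutrino and antineutrino amplitudes have equal phases.

Since $\kappa_3=4.18\,(100\ {\rm GeV}/M)$, we drop terms of order $e^{-\pi\kappa_3}$, which reach 1% at 300 GeV. Equation (8), with $|\Gamma(1+iu)|^2=\pi u/\sinh\pi u$, then gives $S_{3a}=\bar S_{3a}=0$. Equation (9) gives $\bar S_{1b}=\bar S_{2b}=0$.

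We remove from each mass state a phase common to $S$ and $\bar S$. Orthonormality of the columns then requires

$$\begin{aligned}S_a&=(-\tilde s,\ \tilde c,\ 0),&S_b&=(\tilde cq,\ \tilde sq,\ p),\\ \bar S_a&=(-\bar s,\ \bar c,\ 0),&\bar S_b&=(0,\ 0,\ 1),\end{aligned} \tag{10}$$

where only $q$ is complex and $\tilde s^2+\tilde c^2=\bar s^2+\bar c^2=p^2+|q|^2=1$. These normalizations and Eq. (9) fix the moduli:

$$p=e^{-\pi(\kappa_3-\Omega_b)},\qquad\tilde s^2=\frac{1-e^{-2\pi(\kappa_2-\Omega_a)}}{1-e^{-2\pi\kappa_2}},\qquad\bar s=\tilde s\,e^{-\pi\Omega_a}. \tag{11}$$

The quantity $|q|^2$ is the conversion probability at the 1–3 resonance. It equals 0.44 at 100 GeV.

The one remaining phase is $\theta=\arg(S_{2b}/S_{2a})-\delta$, so that $Q\equiv qe^{-i\delta}=|q|e^{i\theta}$. Stirling's formula applied to Eq. (8) gives

$$r_*\equiv\left|\frac{d\theta}{dk_3}\right|\simeq h\left[\frac{\Omega_b-\Omega_a}{\kappa_3}\ln(V_0h)-\ln\kappa_3\right]=(4.4\text{–}5.3)\times10^5\ {\rm km} \tag{12}$$

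over our mass range. Thus $\theta$ is essentially the $\nu_\mu$–$\nu_\tau$ oscillation phase between the center and the resonance. It is about 300 times less sensitive to $M$ than $k_3L_0$ is.

## IV. Distinguishing the Neutrino Line from Continuous Spectra

### A. Oscillation Amplitudes

Equations (6) and (10) give

$$T_1=\tfrac12m_1(x\tilde s-\tilde cQ),\qquad T_2=\tfrac12m_2(x\tilde c+\tilde sQ),\qquad T_3=\tfrac12c_{13}p, \tag{13}$$

where $m_1=s_{12}+c_{12}s_{13}e^{i\delta}$ and $m_2=c_{12}-s_{12}s_{13}e^{i\delta}$. For $\delta=\pi$ these are $m_1=0.431$ and $m_2=0.915$. The $\bar T_j$ follow from the replacement $(\tilde s,\tilde c,p,Q,m_j)\to(\bar s,\bar c,1,0,m_j^*)$.

By unitarity, the $A_{ij}$ of the three flavors sum to zero. For flavor fractions $f_\alpha$ we may therefore set $x=f_\mu-f_\tau$ and $y=1-3f_e$, and Eq. (2) becomes

$$\begin{aligned}A_{32}&=x\alpha_2+y\beta_2e^{-i\theta},\\A_{31}&=x\alpha_1-y\beta_1e^{-i\theta},\\A_{21}&=y\alpha_0-x\beta_0(C\cos\theta-i\sin\theta).\end{aligned} \tag{14}$$

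Here $C=\tilde c^2-\tilde s^2$ and

$$\begin{aligned}\alpha_2&=\tfrac14d_{32}c_{13}m_2(p\tilde c+\bar c),&\beta_2&=\tfrac14d_{32}c_{13}m_2\,p|q|\tilde s,\\\alpha_1&=\tfrac14d_{31}c_{13}m_1(p\tilde s+\bar s),&\beta_1&=\tfrac14d_{31}c_{13}m_1\,p|q|\tilde c,\\\alpha_0&=\tfrac14m_1m_2(p^2\tilde s\tilde c+\bar s\bar c),&\beta_0&=\tfrac14m_1m_2|q|.\end{aligned} \tag{15}$$

The pure flavors $\nu_e$, $\nu_\mu$ and $\nu_\tau$ have $(x,y)=(0,-2)$, $(1,1)$ and $(-1,1)$ respectively.

**Table I.** Values of Eqs. (11) and (15).

| $M$ (GeV) | $p^2$ | $\tilde s^2$ | $\bar s^2$ | $\alpha_2$ | $\beta_2$ | $\alpha_1$ | $\beta_1$ | $\alpha_0$ | $\beta_0$ |
|---|---|---|---|---|---|---|---|---|---|
| 80 | 0.489 | 0.417 | 0.210 | 0.184 | 0.0418 | 0.0536 | 0.0225 | 0.0639 | 0.0704 |
| 100 | 0.564 | 0.394 | 0.228 | 0.249 | 0.0529 | 0.0746 | 0.0303 | 0.0685 | 0.0650 |
| 150 | 0.683 | 0.364 | 0.253 | 0.316 | 0.0584 | 0.0975 | 0.0361 | 0.0752 | 0.0555 |
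| 200 | 0.751 | 0.350 | 0.266 | 0.339 | 0.0558 | 0.105 | 0.0357 | 0.0788 | 0.0491 |
| 300 | 0.826 | 0.335 | 0.280 | 0.356 | 0.0491 | 0.111 | 0.0325 | 0.0826 | 0.0410 |

### B. Reconstruction of the Amplitudes

Let primes denote a competing hypothesis. Since $P\le1$, its expected $\chi^2$ satisfies

$$\chi^2=\left\langle\frac{(\lambda-\lambda')^2}{\lambda}\right\rangle\ge\frac{\langle(\lambda-\lambda')^2\rangle}{n+B}. \tag{16}$$

We allow the competitor any $B'$, any normalization $\rho=n'/n$, and three arbitrary phases. We also let it shift the carrier wave number $k=(k_{31}+k_{32})/2$. We hold $z=k_{21}\ell$ and $\theta$ fixed, and check in Section V B that the data determine them well enough.

Absorbing constant phases into the $A_{ij}$, the fast part of $P$ is ${\rm Re}({\cal E}e^{-ik\ell\xi})$, with envelope

$${\cal E}=A_{31}e^{-iz\xi/2}+A_{32}e^{iz\xi/2}.$$

We define $F^2=|A_{31}|^2+|A_{32}|^2$. Rapidly oscillating terms in Eq. (16) are of relative order $(k\ell)^{-1/2}$, and we drop them. The slow and fast parts then contribute separately.

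The slow part combines $1$, $\cos z\xi$ and $\sin z\xi$. Minimizing over $B'$ leaves the variances of the last two functions, which are uncorrelated. Hence

$$\chi^2\ge\frac{n^2}{2(n+B)}\Big[g_s|A_{21}-\rho A_{21}'|^2+\langle|{\cal E}-\rho{\cal E}'|^2\rangle\Big], \tag{17}$$

$$g_s=\min\left\{1+J_0(2z)-2J_0^2(z),\ 1-J_0(2z)\right\}.$$

We bound the envelope term in two ways.

**Resolved fast pair.** Expand ${\cal E}$ in $\sqrt2\cos(z\xi/2)$ and $\sqrt2\sin(z\xi/2)$. This is a unitary transformation of $(A_{31},A_{32})$. To first order, a shift of $k$ adds $\xi$ times the same two functions. By Eq. (4), the even and odd sectors have Gram matrices

$$\begin{pmatrix}1\pm J_0&J_1\\J_1&\frac12\mp J_1'\end{pmatrix},$$

with all Bessel functions evaluated at $z$. Minimizing over both added coefficients gives

$$\langle|{\cal E}-\rho{\cal E}'|^2\rangle\ge g_f\sum_{j=1,2}|A_{3j}-\rho A_{3j}'|^2,\qquad g_f=\min_\pm\left[1\pm J_0-\frac{J_1^2}{\frac12\mp J_1'}\right]. \tag{18}$$

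Minimizing over the amplitudes instead bounds the standard error on $k$:

$$\ell\,\Delta k\le\frac{\sqrt{2(n+B)}}{nF\sqrt{g_k}},\qquad g_k=\min_\pm\left[\tfrac12\mp J_1'-\frac{J_1^2}{1\pm J_0}\right]. \tag{19}$$

**Unresolved fast pair.** The function $|{\cal E}|^2$ equals $F^2$ plus a combination of $\cos z\xi$ and $\sin z\xi$, for any carrier shift. Introduce the weight

$$W=\frac{1-\gamma\cos z\xi}{1-\gamma J_0(z)},\qquad\gamma=\frac{2J_0(z)}{1+J_0(2z)}.$$

It has unit mean and is orthogonal to both $\cos z\xi$ and $\sin z\xi$, so $F^2=\langle W|{\cal E}|^2\rangle$. Since $|{\cal E}|\le\sqrt2F$,

$$|F^2-\rho^2F'^2|\le\sqrt2\,(F+\rho F')\,\langle|W|\,|{\cal E}-\rho{\cal E}'|\rangle.$$

The Cauchy–Schwarz inequality, with $\langle W^2\rangle=1/(1-\gamma J_0)$, now yields

$$\langle|{\cal E}-\rho{\cal E}'|^2\rangle\ge g_F(F-\rho F')^2,\qquad g_F=\frac12-\frac{J_0^2(z)}{1+J_0(2z)}. \tag{20}$$

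By Eq. (18) and the triangle inequality, Eq. (20) also holds with $g_F$ replaced by $g=\max(g_f,g_F)$.

**Table II.** Weights determined by the orbit.

| $M$ (GeV) | $z$ | $g_s$ | $g_f$ | $g_F$ | $g_k$ |
|---|---|---|---|---|---|
| 80 | 5.94 | 0.98 | 0.745 | 0.48 | 0.25 |
| 100 | 4.75 | 0.676 | 0.624 | 0.42 | 0.24 |
| 150 | 3.17 | 0.770 | 0.569 | 0.42 | 0.044 |
| 200 | 2.37 | 0.744 | 0.046 | 0.500 | 0.014 |
| 300 | 1.58 | 0.257 | 0.002 | 0.186 | 0.0027 |

Setting $\rho=0$ shows that every hypothesis without a line is rejected with

$$\chi^2\ge\frac{n^2\left(gF^2+g_s|A_{21}|^2\right)}{2(n+B)}. \tag{21}$$

Once the flavor is known, the measured $nF$ gives $n$, and hence the product $\sigma_{\rm SD}{\rm BR}_\nu$, without spectral templates.

## V. Distinguishing the Three Flavors

### A. The Resonance Interference Effect

If $q$ vanished, $\nu_\mu$ and $\nu_\tau$ would differ only in the sign of the fast oscillation. At 100 GeV, a change of $3\times10^{-4}$ in $M$, relative to its value, would undo this sign.

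The resonance moves part of $\nu_b$ into $\nu_1$ and $\nu_2$, where it interferes with $\nu_a$. The sign in Eq. (6) then changes the populations of these two states, and with them the moduli $|A_{ij}|$. For $M=100$ GeV and $\cos\theta=1$, Eq. (14) gives

$$(|A_{32}|,|A_{31}|,|A_{21}|)=\begin{cases}(0.106,\ 0.061,\ 0.137)&\text{for }\nu_e,\\(0.302,\ 0.044,\ 0.055)&\text{for }\nu_\mu,\\(0.196,\ 0.105,\ 0.082)&\text{for }\nu_\tau.\end{cases} \tag{22}$$

No rescaling takes one row into another.

To quantify this, let $X_i$ be the three moduli with weights $g_i=(g_f,g_f,g_s)$. Alternatively, let them be $(F,|A_{21}|)$ with weights $(g,g_s)$. In either case, minimizing over the phases and then over $\rho$ gives

$$\chi^2\ge\frac{n^2D^2}{2(n+B)},\qquad D^2=\min_\rho\sum_ig_i(X_i-\rho X_i')^2=\frac{\sum_{i<j}g_ig_j(X_iX_j'-X_jX_i')^2}{\sum_ig_iX_i'^2}. \tag{23}$$

**$\nu_\mu$ against $\nu_\tau$.** For $x=\pm1$ we have $(X_i^\pm)^2=u_i\pm w_i\cos\theta$. The coefficients $w_i$ are

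$$w_{32}=2\alpha_2\beta_2,\quad w_{31}=-2\alpha_1\beta_1,\quad w_{21}=-2C\alpha_0\beta_0,\quad w_F=w_{32}+w_{31}>0.$$

For any pair with $w_iw_j<0$,

$$|X_i^+X_j^--X_j^+X_i^-|=\frac{2|\cos\theta|\,(|w_i|u_j+|w_j|u_i)}{X_i^+X_j^-+X_j^+X_i^-}\ge2|\cos\theta|\sqrt{|w_iw_j|}. \tag{24}$$

The inequality holds because the denominator is at most $2\sqrt{u_iu_j}$ by Cauchy–Schwarz, while $|w_i|u_j+|w_j|u_i\ge2\sqrt{|w_iw_j|u_iu_j}$.

Extremizing over $\cos\theta$ shows that both flavors satisfy $F_-\le F\le F_+$ and $|A_{21}|\le A_+$, where

$$F_\pm^2=(\alpha_2\pm\beta_2)^2+(\alpha_1\mp\beta_1)^2,\qquad A_+^2=\beta_0^2+\frac{\alpha_0^2}{1-C^2}.$$

Inserting these results in Eq. (23), we find that, whichever flavor is the true one,

$$\boxed{\ \chi^2_{\mu\tau}\ge\frac{n^2D_{\mu\tau}^2\cos^2\theta}{2(n+B)}\ } \tag{25}$$

with

$$D_{\mu\tau}^2=16\max\left\{\frac{g_f\alpha_2\beta_2\,(g_f\alpha_1\beta_1+g_sC\alpha_0\beta_0)}{g_fF_+^2+g_sA_+^2},\ \frac{g_Fg_s(\alpha_2\beta_2-\alpha_1\beta_1)\,C\alpha_0\beta_0}{g_FF_+^2+g_sA_+^2}\right\}. \tag{26}$$

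**$\nu_e$ against the other flavors.** We use the ratio of slow to fast amplitudes, $G=|A_{21}|/F$. For $\nu_e$,

$$F_e=2\sqrt{\beta_1^2+\beta_2^2},\qquad G_e=2\alpha_0/F_e.$$

For the other two flavors, $G\le G_+=A_+/F_-$. All rows of Table I have $G_e>1.09$ and $G_+<0.60$.

With two observables, Eq. (23) reads $D^2=gg_sF^2(G-G')^2/(g+g_sG'^2)$. Taking $\nu_e$ first as the true flavor and then as the competitor, we obtain $D\ge D_e$ for every $\theta$, where

$$D_e^2=gg_s(G_e-G_+)^2\min\left\{\frac{F_e^2}{g+g_sG_+^2},\ \frac{F_-^2}{g+g_sG_e^2}\right\}. \tag{27}$$

### B. Significance of the Flavor Signals

For comparison with regeneration we adopt the benchmark of Ref. [1]. It has $\sigma_{\rm SD}=10^{-40}$ cm$^2$, ${\rm BR}_\nu=1$, a km$^3$ volume with $N_T=5.5\times10^{38}$ nucleons, and a live time $t$ of half a year. Then

$$n=\epsilon N_Tt\,\frac{\Gamma_A}{4\pi L_0^2}\left(\sigma_\nu e^{-M/140\,{\rm GeV}}+\sigma_{\bar\nu}e^{-M/220\,{\rm GeV}}\right). \tag{28}$$

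The exponentials are our adopted survival probabilities in the sun. We use $(\sigma_\nu,\sigma_{\bar\nu})=(0.68,0.33)\times10^{-38}(M/{\rm GeV})$ cm$^2$. The annihilation rate is $\Gamma_A=1.2\times10^{22}(100\ {\rm GeV}/M)^2$ s$^{-1}$, normalized to the conversion used in [14]. For a $5^\circ$ cone and a 40 GeV threshold, we assume an efficiency $\epsilon=1/2$ and $B=2000$.

**Table III.** Flavor separation. The column $n_{3\sigma}=18/D_{\mu\tau}^2$ gives an $n$ sufficient to separate $\nu_\mu$ from $\nu_\tau$ at $3\sigma$ when $B=0$ and $|\cos\theta|=1$. The last two columns are lower bounds for the benchmark.

| $M$ (GeV) | $D_e$ | $D_{\mu\tau}$ | $n_{3\sigma}$ | Benchmark $n$ | $\sqrt{\chi_e^2}$ | $\sqrt{\chi^2_{\mu\tau}/\cos^2\theta}$ |
|---|---|---|---|---|---|---|
| 80 | 0.059 | 0.056 | 5800 | 14000 | 4.5 | 4.3 |
| 100 | 0.063 | 0.065 | 4300 | 10000 | 4.0 | 4.1 |
| 150 | 0.086 | 0.074 | 3400 | 4900 | 3.5 | 3.0 |
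| 200 | 0.095 | 0.035 | 15000 | 2700 | 2.6 | 0.9 |
| 300 | 0.063 | 0.019 | 52000 | 1000 | 0.8 | 0.2 |

For $\nu_\mu$ or $\nu_\tau$ about $0.4n$ line events are actually recorded, so $n_{3\sigma}$ at 100 GeV corresponds to fewer than 2000 tracks. The bounds are conservative, since Eq. (16) replaces this average probability by one.

Reference [1] counts two flavors as distinguishable when their separation exceeds the Poisson error. The corresponding condition $\chi^2>1$ is met for all three flavors at 80–150 GeV whenever $|\cos\theta|>1/3$. This covers 78% of the values of $\theta$. Separating $\nu_\mu$ from $\nu_\tau$ at 200–300 GeV takes more than the benchmark exposure.

We can now check the treatment of $z$ and $\theta$. Consider a $\nu_\mu$ or $\nu_\tau$ line, and the exposure for which Eq. (25) gives $\chi^2=9$ at $|\cos\theta|=1$. Equation (21) gives $\chi^2>50$ for the line itself, ample for a scan over about a hundred independent wave numbers. Equation (19) gives $\ell\Delta k\lesssim0.4$ in every row.

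It follows that $\Delta z\lesssim0.012$ and $\Delta\theta=r_*\Delta k<0.1$. The arrival times thus supply the mass information that the test needs.

The method has the following limitations.

1. **Blind masses.** Equation (25) vanishes at $\cos\theta=0$. By Eq. (12), these masses are about 11% apart near 100 GeV. The full rate is not degenerate there, because the first two lines of Eq. (14) have determinant $(\alpha_1\beta_2+\alpha_2\beta_1)e^{-i\theta}\ne0$ up to sign. The complex amplitudes therefore fix $nx$ and $ny$ for any mixture. However, using their phases requires $L_0\Delta k\lesssim1$, or roughly a hundred times the exposure just considered at 100 GeV.

2. **Equal flavor fractions.** For $x=y=0$ there is no modulation [5], and the line must be found from the spectrum.

3. **External inputs.** Since $\theta$ contains $\delta$, the CP phase must be known to much better than $90^\circ$. A 1% change in $V_0$ shifts $\theta$ by only 0.04 at 100 GeV. Nevertheless, locating the blind masses requires integrating Eq. (5) with a full solar model.

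4. **Omitted effects.** We have neglected matter effects in the earth, muons from $\tau$ decay, and the $\tau$ mass in absorption. We have also neglected the size of the annihilation region, which damps the terms proportional to $x$ by about 5% at 80 GeV and less at higher masses. The bounds apply to the model stated here, and an experimental analysis should include these effects.

5. **Present limits.** The benchmark serves only for comparison with Ref. [1]. DeepCore now requires $\sigma_{\rm SD}<2.2\times10^{-41}$ cm$^2$ for this channel at 100 GeV [14], and a later search is stronger [15]. For $10^{-41}$ cm$^2$, the same background rate and $|\cos\theta|=1$, Eq. (25) reaches $3\sigma$ after 13 years. The measurement therefore needs a larger low threshold detector than exists today.

## VI. Conclusion

We have shown that the flavor of a neutrino line from the sun can be read from the relative strengths of three oscillations in the muon rate. The ratio of slow to fast amplitudes identifies $\nu_e$. Interference at the 1–3 resonance separates $\nu_\mu$ from $\nu_\tau$, except near the masses where $\cos\theta=0$.

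Equations (25)–(27) bound the significance with the normalization, the continuum and all sun–earth phases left free. For the cross section and exposure of the regeneration study, they extend three-flavor discrimination to 80–150 GeV, and larger exposures carry it to 300 GeV. Unlike regeneration, the test uses no muon energies and no collider measurement of the mass, and it remains valid when other annihilation channels are present.
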